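\documentclass[preprint,aps,prl,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Linear Response Locates Cusp-Pair Births at All Harmonic Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cusps of a driven network with one hardening cubic lie on a fixed phase
contour of its receptance $G$, provided the higher harmonics are discarded. We
remove that truncation. If $|G(n\Omega)/G(\Omega)|\le1/12$ for all odd
$n\ge3$, the full periodic problem has, in an explicit amplitude window, no
fold, one cusp, or exactly two folds as $\arg G$ lies above, on, or below
$-150^\circ+\Theta$. The displacement $\Theta$ is a universal function of the
linear response. It follows to any order, with explicit error bounds, from a
series whose sharp radius of convergence we determine. Tangencies of the
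displaced contour give the exact cusp-pair births and their type. At third
order, a benchmark birth previously missed by $0.03\%$ falls inside its
numerical bracket of width $0.0013\%$. For several cubics, the contour is
replaced by a sector condition on a determinant.
\end{abstract}

\maketitle

A small-signal sweep can indicate where a nonlinear network will become
bistable. The predictions of this kind treat the response as a sinusoid,
whereas a cubic force generates every odd harmonic. We ask what the linear
response determines when all of those harmonics are kept, and how large the
error is when they are not.

For a passive network with one localized cubic, the answer is again a phase
contour of the driving-point receptance $G$. The higher harmonics displace it
by an angle that depends only on $G$ at multiples of the drive frequency. We
prove this for the untruncated equations, under a hypothesis that can be read
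off the sweep. The proof counts the folds, gives their exact local form at a
birth, and bounds the error of every order of approximation. It also reveals
births that the sinusoidal theory misses however weak the harmonics are.

The sinusoidal theory is classical. It gives the Duffing
cusp~\cite{Holmes} and, for a general linear plant, the jump criteria and
frequency islands of describing-function analysis~\cite{West,Fukuma,Koenigsberg}.
Sarkar~\cite{Sarkar1} expressed the cusp condition as $\arg G=-150^\circ$,
identified cusp-pair births with tangencies of that contour, and classified
them by curvature. He also derived a first third-harmonic correction and
identified $|G(3\Omega)/G(\Omega)|$ as its scale. A sequel resolves the births
pole by pole~\cite{Sarkar2}. Both papers work with truncated balance equations
and test them numerically, and both leave out a second nonlinear coordinate.
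The contour, tangency, and curvature picture used below is theirs.

Rigorous work on harmonic balance has mostly addressed a different question:
whether a true periodic orbit lies near a given approximate
one~\cite{Urabe,BergenFranks,Bergen,Kogelbauer,Woiwode}. We borrow from it the
elimination of higher harmonics by contraction. Series for the resulting
determining equations~\cite{ChuaTang} and algebraic majorants for a
cubic~\cite{Barrett} are also established tools. Exact solution counts are
known for a single Duffing equation in a regime where the solutions are
ordered~\cite{ChenLi}, and for a specified model the folds can be continued
numerically~\cite{Detroux}. The additions here are the sharp majorant, the
exact fold count and contour for an arbitrary passive network, and the
extension to several cubics.

\textit{Exact reduction to the fundamental.}---Let
$Z(\Omega)=K-\Omega^2M+i\Omega C$ be the dynamic stiffness of a finite network
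with real symmetric matrices, $M\succ0$ and $C\succeq0$. Assume that
$Z(n\Omega)$ is invertible for every integer $n$. The coordinate $x$ selected
by $e_1$ feels the force $F\cos\Omega t-\beta x^3$. Put $G=e_1^TZ^{-1}e_1$,
$G_n=G(n\Omega)$, and $x=\re\sum_nA_ne^{in\Omega t}$. Solving the linear
network~\cite{RenBeards} gives
\begin{equation}
A_n=G_n\bigl[F\delta_{n,1}-\beta(x^3)_n\bigr],
\label{eq:balance}
\end{equation}
where $(x^3)_n$ is the $n$th amplitude of $x^3$. Passivity means
$\im G_n\le0$ for $n>0$, and we assume $\im G_1<0$. We take $\beta>0$. Time
reversal turns a softening problem into this one with every $G_n$ replaced by
$-\bar G_n$.

The linear data are the phase $\varphi=\arg G_1+\pi\in(0,\pi)$ and the comb
\begin{equation}
g_n=\frac{G_n}{|G_1|},\qquad
\Gamma=\sup_{n=3,5,\dots}|G_n|,\qquad
g=\frac{\Gamma}{|G_1|},
\end{equation}
with $\Gamma>0$. We measure amplitude by
\begin{equation}
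y=\tfrac34\beta|G_1||A_1|^2,\qquad
\tau=\tfrac13gy=\tfrac14\beta\Gamma|A_1|^2 .
\end{equation}
Call a response \emph{admissible} if it has only odd harmonics and
$3\beta\Gamma\max_tx^2<1$. A further condition on $G$ rules out even harmonics
(End Matter).

Shift time so that $A_1>0$, and write $x=A_1\xi(\theta)$ with
$\theta=\Omega t$, $\xi=\frac12\sum_n\xi_ne^{in\theta}$, and $\xi_{\pm1}=1$.
With $\lambda_n=-g_n/3$, Eq.~\eqref{eq:balance} becomes
\begin{gather}
\xi_n=y\lambda_nS_n\quad(n\ge3),\qquad
S_n=\sum_{i+j+l=n}\xi_i\xi_j\xi_l,
\label{eq:slave}\\
\tfrac34\beta|G_1|^3F^2=P(y)=y\,\bigl|N(y)-e^{-i\varphi}\bigr|^2,\qquad
N=\tfrac13yS_1 .
\label{eq:P}
\end{gather}
The sinusoidal theory sets $N=y$.

Our first result is that Eq.~\eqref{eq:slave} has exactly one admissible
solution whenever
\begin{equation}
\tau<\tau_*=\frac{9}{16\pi^2},\qquad\text{that is,}\qquad
\beta\Gamma|A_1|^2<\frac{9}{4\pi^2}.
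\label{eq:radius}
\end{equation}
For that solution
\begin{equation}
N=y\Bigl(1+\sum_{k\ge1}\nu_ky^k\Bigr),\qquad |\nu_k|\le m_k\,(g/3)^k ,
\label{eq:series}
\end{equation}
where $\nu_k$ is a homogeneous polynomial of degree $k$ in the $\lambda_n$ and
their conjugates. The constants $m_k=1,8,75,795,\dots$ are the coefficients of
an explicit function $m(\tau)=1+\sum_km_k\tau^k$. The flat comb, $g_n=-g$ for
all odd $n\ge3$, attains every bound in \eqref{eq:series}, and its series
diverges for $\tau>\tau_*$. The radius is therefore the best possible over
bounded combs (End Matter).

The coefficients follow by iterating \eqref{eq:slave}. To the order needed,
$S_1=3+3\xi_3+6|\xi_3|^2+6\xi_5\bar\xi_3$, $S_3=1+6\xi_3+3\xi_5$, and
$S_5=3\xi_3$. Hence
\begin{equation}
\begin{aligned}
\nu_1&=\lambda_3,\qquad \nu_2=6\lambda_3^2+2|\lambda_3|^2,\\
\nu_3&=36\lambda_3^3+24|\lambda_3|^2\re\lambda_3
 +\bigl(9\lambda_3^2+6|\lambda_3|^2\bigr)\lambda_5 .
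\end{aligned}
\label{eq:nu}
\end{equation}
Keeping only $\nu_1$ gives the quintic equation of Ref.~\cite{Sarkar1}. The
fifth harmonic first enters at third order.

\textit{Cusps are a displaced phase contour.}---Folds of the admissible
responses are the zeros of $W=\partial_yP$. A cusp is a double zero. Suppose
that
\begin{equation}
g\le\tfrac1{12},
\label{eq:hyp}
\end{equation}
and consider all admissible responses in the window
$\beta\Gamma|A_1|^2\le0.12$, or $0<y\le Y=0.09/g$. Our main result is that
there is an angle $\Theta=\Theta(g_3,g_5,\dots)$, the same function for every
network, such that the sign of
\begin{equation}
\Psi=\frac\pi6+\Theta-\varphi
\label{eq:Psi}
\end{equation}
decides the fold set in the window:
\begin{enumerate}
\item[(i)] If $\Psi<0$, there is no fold, and each drive has at most one
response.
\item[(ii)] If $\Psi=0$, there is exactly one singular response. It is a cusp
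with $\partial_y^3P>0$ and $|y-1/\sqrt3|<0.07$.
\item[(iii)] If $\Psi>0$, there are exactly two folds, both nondegenerate. No
drive has more than three responses, and an interval of drives has three.
\end{enumerate}
The exact cusp locus is thus
\begin{equation}
\arg G(\Omega_c)=-150^\circ+\Theta(g_3,g_5,\dots).
\label{eq:contour}
\end{equation}
For a softening cubic it is
$\arg G=-30^\circ-\Theta(-\bar g_3,-\bar g_5,\dots)$.

The proof shows that $W$ is strictly convex in $y$ and positive at both ends of
the window, and that its minimum changes sign once as $\varphi$ increases (End
Matter). No assumption is made about weak damping, mode separation, or the size
of the cubic force relative to the linear stiffness. The contour tests of
Ref.~\cite{Sarkar1}, with comb ratios below $0.08$, satisfy \eqref{eq:hyp}.

\textit{Size of the displacement.}---Let $\Theta_L$ be the angle obtained when
the series \eqref{eq:series} is cut after $\nu_L$. Finding it requires only the
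minimum of one polynomial. Under \eqref{eq:hyp},
\begin{equation}
|\Theta-\Theta_L|\le\epsilon_L
=0.9\sum_{k>L}(k+2)\,m_k\,(0.216\,g)^k ,
\label{eq:error}
\end{equation}
with angles in radians. Since $0.216\,g\le0.018<\tau_*$, the error decays
geometrically in $L$. In particular,
\begin{equation}
\epsilon_0\le0.74\,g,\quad \epsilon_1\le1.8\,g^2,\quad
\epsilon_2\le5.2\,g^3,\quad \epsilon_3\le22\,g^4 .
\label{eq:eps}
\end{equation}
The first two are error bounds for the fixed contour, $\Theta_0=0$, and for the
quintic equation. Writing $g_3=a+ib$, we also obtain the closed form
\begin{equation}
\Theta=-\frac{a}{18}+\frac{\sqrt3}{6}\,b
+\frac{20\sqrt3}{243}\,a^2-\frac{20}{27}\,ab-\frac{2\sqrt3}{81}\,b^2+O(g^3),
\label{eq:closed}
\end{equation}
with a remainder that is uniform over networks. At first order, loss at
$3\Omega$ moves the contour $3\sqrt3$ times as far as a reactive response of
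the same magnitude.

\textit{Cusp-pair births and their type.}---Let the network depend smoothly on
a parameter $\kappa$, with $g<1/12$. Every derivative of $G(n\Omega)$ in
$(\Omega,\kappa)$ is $O(n^{-2})$, so $N$ and $\Psi$ are smooth. Near a cusp,
$\min_yW$ vanishes at $\Psi=0$ and has a positive derivative in $\varphi$. It
therefore equals $-c\Psi$, with $c(\Omega,\kappa)$ smooth and positive. The
minimum is nondegenerate, so the Morse lemma supplies a smooth amplitude
coordinate $u$ in which
\begin{equation}
W=c\,(u^2-\Psi).
\label{eq:normal}
\end{equation}
The fold set of the full equations is exactly $u^2=\Psi(\Omega,\kappa)$, and a
generic birth occurs where
\begin{equation}
\Psi=\partial_\Omega\Psi=0,\qquad
\partial_\kappa\Psi\ne0,\qquad \partial_\Omega^2\Psi\ne0 .
\label{eq:birth}
\end{equation}
A second use of the Morse lemma gives $\Psi=\mu\pm\omega^2$, where
$\mu(\kappa)$ and $\omega(\Omega,\kappa)$ are local coordinates and the sign is
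that of $\partial_\Omega^2\Psi$. With the upper sign, two fold branches
reconnect and leave a gap for $\mu<0$. With the lower sign, an isolated loop
exists for $\mu>0$. These are the beaks and lips geometries~\cite{Saji}, now
without harmonic truncation.

A birth can also be bracketed without differentiating measured data. Let
$\Psi_L$ be \eqref{eq:Psi} with $\Theta_L$ in place of $\Theta$. Folds are
present wherever $\Psi_L>\epsilon_L$ and absent from the window wherever
$\Psi_L<-\epsilon_L$.

The displacement can create births by itself. Fix a small $h>0$. Choose a
single oscillator and a frequency $\Omega_1$ at which $\varphi=\pi/6-h/10$,
with damping so weak that $g<h^2$. Now add a passive mode at
$\omega_b=3\Omega_1$, contributing
\[
\frac{2\gamma\omega_b\,h\,|G(\Omega_1)|}{\omega_b^2-\Omega^2+2i\gamma\Omega}
\]
to the receptance. As $\gamma\to0$, this leaves $\arg G$ unchanged near
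$\Omega_1$, so the fixed contour predicts an unbroken bistable band there. At
$\Omega_1$, however, $g_3=-ih+O(h^2)$, and \eqref{eq:closed} gives
$\Psi=(1/10-\sqrt3/6)h+O(h^2)<0$. At fixed frequencies just to either side,
the added term tends to zero at every harmonic and $\Psi>0$. Switching on the
mode therefore opens a gap bounded by new cusps, although the comb ratio is
only of order $h$. Equation~\eqref{eq:birth} accounts for such events, and a
test on $G(\Omega)$ alone cannot.

\textit{Validation.}---We compare with published multi-harmonic results for the
two-mode absorber of Refs.~\cite{Sarkar1,Sarkar2},
\[
\frac1G=1+\kappa-\Omega^2+0.03\,i\Omega
-\frac{\kappa^2}{\omega_2^2+\kappa-\Omega^2+0.04\,i\Omega}.
\]
Our entries are direct arithmetic evaluations of the formulas above.

For $\omega_2=1.25$, take $(\Omega,\kappa)=(1.30107,\,0.11932)$, where $\Psi_3$
is stationary in $\Omega$ to the digits shown. There
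$1/G=-0.5182829+0.3009764\,i$, so $\varphi-\pi/6=2.5223\times10^{-3}$. The comb
has $g_3=-0.0424590-0.0003523\,i$ and $g_5=-0.01455-0.00007\,i$.
Equation~\eqref{eq:closed} gives $\Theta\simeq2.5030\times10^{-3}$. With the
three coefficients \eqref{eq:nu}, $W$ has its minimum $4.2\times10^{-6}$ at
$y=0.5716$, where $\partial_\varphi W=1.16$. Thus
$\Theta_3=2.5187\times10^{-3}$. The slope $\partial_\kappa\Psi_3=-6.99$
converts these angles to birth couplings:
\begin{center}
\begin{tabular}{ll}
\hline\hline
Method & $\kappa^*$\\
\hline
Fixed contour~\cite{Sarkar1} & $0.11896$\\
First correction~\cite{Sarkar1} & $0.1192884$\\
Closed form, Eq.~\eqref{eq:closed} & $0.1193172$\\
Third order, $\Theta_3$ & $0.1193195$\\
Multi-harmonic bisection~\cite{Sarkar1}\qquad & $[0.1193188,\,0.1193203]$\\
\hline\hline
\end{tabular}
\end{center}
The third-order value lies inside the bracket, which resolves the residual left
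by the first correction. Independently of that comparison,
Eq.~\eqref{eq:error} limits all remaining orders at this point to about
$5\times10^{-5}$ in phase, or $7\times10^{-6}$ in $\kappa$.

For $\omega_2=1.06$, the fixed contour places a lips event at
$\kappa=0.05922$, while multi-harmonic balance finds it in
$[0.0595,\,0.0597]$~\cite{Sarkar2}. At $(1.0611,\,0.0596)$ we have
$\varphi-\pi/6=6.61\times10^{-4}$, $g_3=-0.01354-0.00014\,i$, and
$\partial_\kappa\Psi\simeq-1.73$. Equation~\eqref{eq:closed} gives
$\Theta\simeq7.36\times10^{-4}$ and $\kappa^*=0.05964$, again inside the
reported interval.

\textit{Several cubics.}---Let $r$ coordinates carry forces $-\beta_jx_j^3$,
and rescale them so that $\beta_j=s_j=\pm1$. Now $G$ is the symmetric
$r\times r$ receptance matrix of those coordinates, with $G_1$ assumed
invertible. Let $\Gamma$ be the largest absolute row sum of
$G_3,G_5,\dots$, and require $3\Gamma\max_{j,t}x_j^2<1$ for admissibility. The
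drive is sinusoidal, with an arbitrary complex amplitude on each of the $r$
coordinates. Define
\begin{equation}
J(\zeta)=G_1^{-1}+\operatorname{diag}(s_j\zeta_j),\qquad
\mathcal S=\{\zeta:|\arg\zeta|\le30^\circ\}\cup\{0\}.
\end{equation}
Two statements hold with all harmonics retained (End Matter).
\begin{enumerate}
\item[(a)] Fix $R>0$ with $\tau=\Gamma R^2/4<\tau_*$. Suppose that
\begin{equation}
\|J(\zeta)v\|_\infty>\tfrac34R^2\sum_{k\ge1}(2k+3)\,m_k\tau^k\;\|v\|_\infty
\label{eq:multi}
\end{equation}
for all $v\ne0$ and all $\zeta\in\mathcal S^r$ with $|\zeta_j|\le9R^2/4$. Then
no drive has two admissible responses with all fundamental amplitudes at most
$R$.
\item[(b)] If $\det J$ vanishes in the interior of $\mathcal S^r$, then, at
fixed $G_1$ and for all sufficiently small $\Gamma$, some drive has two
admissible responses. Their amplitudes stay bounded as $\Gamma\to0$.
\end{enumerate}
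If $\det J$ has no zero in $\mathcal S^r$, compactness gives \eqref{eq:multi}
for any fixed $R$ once $\Gamma$ is small. The two statements therefore match as
$\Gamma\to0$, apart from zeros on the boundary. For one hardening cubic the
zero is $\zeta=e^{-i\varphi}/|G_1|$, which recovers the threshold
$\varphi=30^\circ$. The sector property of the map $A\mapsto|A|^2A$ is known
from Ginzburg--Landau theory~\cite{Okazawa}, and determinant tests with
phase-limited entries are used in robust control~\cite{Tits}. Combined with
\eqref{eq:series}, they decide coexistence from the receptance matrix.

These results have definite limits. The constant $1/12$ is sufficient and is
not claimed to be optimal; it excludes the strongly resonant third harmonics
examined numerically in Ref.~\cite{Sarkar1}. Further folds may occur above the
amplitude window. Stability, subharmonics, and quasiperiodic motion are not
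addressed. For several cubics, (b) allows the drive pattern to be chosen, and
we do not classify the singularities. For one cubic and within the stated
window, the linear response fixes the number of folds, the cusps, and the
location and type of each generic birth in the original equations of motion.

\begin{center}\textbf{END MATTER}\end{center}

\textit{Convergence and its radius.}---Admissibility reads
$12\tau\|\xi\|_\infty^2<1$. If $\xi$ and $\tilde\xi$ are admissible solutions
of \eqref{eq:slave}, their difference $d$ has no fundamental, and Parseval's
identity gives
\[
\|d\|_2\le4\tau\,\|\xi^2+\xi\tilde\xi+\tilde\xi^2\|_\infty\,\|d\|_2 .
\]
The prefactor is below one, so $d=0$. The same estimate makes the linearization
of \eqref{eq:slave} invertible. On odd harmonics, the full problem is therefore
singular exactly where the reduced one is.

For existence, consider first the flat comb, $y\lambda_n=\tau$. It makes
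\eqref{eq:slave} algebraic:
\[
\xi-4\tau\xi^3=B\cos\theta,\qquad B=1-\tau S_1=1-3\tau m(\tau),
\]
where the last equality defines $m$. Let
$T(w)=\sum_{j\ge0}\binom{3j}{j}w^j/(2j+1)$. This series solves $T=1+wT^3$ and
converges for $|w|\le4/27$, with $T(4/27)=3/2$. Then
\[
\xi^\flat=B\cos\theta\;T(4v\cos^2\theta),\qquad v=\tau B^2,
\]
solves the algebraic equation. The fundamental amplitude of
$\cos^{2j+1}\theta$ is $4^{-j}\binom{2j+1}{j}$, so the normalization $\xi_1=1$
requires
\begin{equation}
\frac1B=H(v)=\sum_{j\ge0}\frac{(3j)!\,v^j}{j!^2\,(j+1)!}
={}_2F_1\bigl(\tfrac13,\tfrac23;2;27v\bigr),\qquad \tau=vH(v)^2 .
\label{eq:H}
\end{equation}
Gauss's summation formula gives $H(1/27)=9\sqrt3/(4\pi)$. As $v$ increases from
$0$ to $1/27$, $\tau$ thus increases from $0$ to $9/(16\pi^2)$. The Fourier
coefficients of $\xi^\flat$ are nonnegative, and
$12\tau\,\xi^\flat(0)^2=12vT(4v)^2<1$ for $v<1/27$. Hence $\xi^\flat$ is
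admissible.

Now iterate \eqref{eq:slave} from $\xi=\cos\theta$ for a general comb. This
generates a power series in the $y\lambda_n$ and their conjugates, with
nonnegative coefficients and finitely many terms of each degree. The flat comb
dominates it term by term. For the flat comb, every iterate is bounded
coefficientwise by $\xi^\flat$, by induction. The series therefore converges
absolutely to a solution with $\|\xi\|_\infty\le\xi^\flat(0)$. By uniqueness,
its flat sum is $\xi^\flat$. This proves \eqref{eq:radius} and
\eqref{eq:series}.

Suppose the series for $m$ converged beyond $\tau_*$. Then
$v=\tau(1-3\tau m)^2$ would be analytic at $\tau_*$, so $d\tau/dv$ would either
stay bounded or diverge as a power of $1-27v$. But the terms of $H(1/27)$ are
asymptotic to a constant times $j^{-2}$, so $d\tau/dv$ diverges
logarithmically. This contradiction proves sharpness.

\textit{Evaluating the majorant.}---Inverting \eqref{eq:H}, with
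$H=1+3v+30v^2+420v^3+6930v^4+126126v^5+\cdots$, gives
\begin{align*}
m&=1+\tau+8\tau^2+75\tau^3+795\tau^4+\cdots,\\
m^2&=1+\sum_k\mu_k\tau^k=1+2\tau+17\tau^2+166\tau^3+1804\tau^4+\cdots.
\end{align*}
By monotone convergence,
$m(\tau_*)=[1-4\pi/(9\sqrt3)]/(3\tau_*)=1.13386\ldots$. Subtracting the
displayed terms leaves tails at $\tau_*$ smaller than $0.029$ for $m$ and
$0.067$ for $m^2$. If $w_k(\tau/\tau_*)^k$ is nonincreasing for $k\ge5$, it
follows that
\begin{equation}
\sum_{k\ge5}w_km_k\tau^k\le0.029\,w_5(\tau/\tau_*)^5,
\label{eq:tail}
\end{equation}
and likewise for $\mu_k$ with $0.067$. All weights used below have
$w_{k+1}/w_k\le1.6$ for $k\ge5$, and $\tau/\tau_*<0.53$. Each numerical bound
on a series is its terms with $k\le4$ plus \eqref{eq:tail}.

\textit{Counting the folds.}---We first check that $P>0$. The identity
$\int\xi^3\,\partial_\theta\xi\,d\theta=0$ reads
$\sum_{n>0}n\im(\bar\xi_nS_n)=0$. With \eqref{eq:slave}, it gives
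$\im S_1=y\sum_{n\ge3}n|S_n|^2\im\lambda_n\ge0$. Hence
$\im(N-e^{-i\varphi})\ge\sin\varphi>0$. Each $y$ thus corresponds to one
response, whose time shift is fixed by the phase of the drive.

The rest of the argument uses only the bounds \eqref{eq:series} and
$g\le1/12$. Primes denote $\partial_y$. With $U=(yN)'$,
\begin{equation}
W=1-2\re(e^{i\varphi}U)+(y|N|^2)'=|U-e^{-i\varphi}|^2-y^2|N'|^2 .
\label{eq:W}
\end{equation}
In the window, $\tau\le0.03$ and $Y\ge1.08$. Differentiate the first form term
by term and bound each term at $y=Y$:
\begin{align*}
|W''-6|&\le\sum_k(k+1)(k+2)(k+3)\mu_k(0.03)^k
 +\frac2Y\sum_kk(k+1)(k+2)m_k(0.03)^k\\
&\le4.12+\frac{2}{1.08}\times0.80<5.7 .
\end{align*}
So $W$ is strictly convex, with $W''>0.3$.

In the same way, $|N/y-1|\le0.042$ and $|N'-1|\le0.1$. The angle $\chi$ between
$N$ and $N'$ is then below $0.143$, and $|\arg U|<0.08$. Projecting
$U=N+yN'$ onto the direction of $N'$ gives $|U|-y|N'|\ge|N|\cos\chi$. At $y=Y$
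the right side is at least $1.08\times0.958\times0.989>1$. The second form of
\eqref{eq:W} now gives $W(Y)>0$, while $W(0)=1$. Consequently $W$ has no zero,
one double zero, or two simple zeros as its minimum is positive, zero, or
negative.

It remains to follow that sign in $\varphi$. For $\varphi\le0.08$, at $y=1/2$,
we have $|U-e^{-i\varphi}|\le0.151<y|N'|$, so the minimum is negative. For
$\varphi\ge\pi-0.08$, both nonconstant terms in the first form of \eqref{eq:W}
are nonnegative, so it is positive. In between,
$\partial_\varphi W=2\im(e^{i\varphi}U)>0$ for every $y>0$. The minimum
therefore vanishes at exactly one angle, which defines $\pi/6+\Theta$. This
proves (i)--(iii), apart from the position of the cusp.

\textit{Locating the cusp.}---Put $y_0=1/\sqrt3$, $\delta=N-y$, and
$W=W_0+E$, where $W_0=1-4y\cos\varphi+3y^2$. Then
\begin{align*}
E&=2\sum_ky^{k+1}\re(\nu_kb_k)+(y|\delta|^2)',
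 & b_k&=(k+3)y-(k+2)e^{i\varphi},\\
E'&=2\sum_k(k+2)y^k\re(\nu_kd_k)+(y|\delta|^2)'',
 & d_k&=(k+3)y-(k+1)e^{i\varphi}.
\end{align*}
Consider the box $|y-y_0|\le0.07$, $|\varphi-\pi/6|\le0.06$. In it $y<0.648$
and $\tau\le0.216\,g\le0.018$, so
\[
|\delta|\le0.022\,y,\qquad |\delta'|\le0.047,\qquad |y\delta''|\le0.062 .
\]
At the center, $3|b_k|^2=k^2+3k+3$ and $3|d_k|^2=k^2+3$. Throughout the box,
therefore, $|b_k|\le0.71k+1.29$ and $|d_k|\le0.71k+0.85$. Summing gives
\[
|E|\le0.0588+0.0011<0.06,\qquad |E'|\le0.238+0.008<0.25 .
\]
On the edges $y=y_0\pm0.07$ we have $\pm W_0'>0.29$. The minimum of $W$ thus
lies between these edges. At $\varphi=\pi/6-0.06$, $W_0(y_0)<-0.065$. At
$\varphi=\pi/6+0.06$, $W_0>0.071$ for all $y$. The minimum of $W$ changes sign
between these two angles, so the cusp is inside the box.

\textit{Truncation error.}---Multiply every $\nu_k$ with $k>L$ by $s\in[0,1]$.
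The bounds \eqref{eq:series} still hold, so the cusp stays in the box. It
depends smoothly on $s$, because $W''$ and $\partial_\varphi W$ are positive.
Since $W'=0$ at the cusp,
\[
\frac{d\Theta}{ds}=-\frac{\partial_sW}{\partial_\varphi W}
=-\frac{\sum_{k>L}y^k\re\bigl\{\nu_k\,[\,b_k+(k+2)\bar\delta+y\bar\delta'\,]\bigr\}}
{\im(e^{i\varphi}U/y)} .
\]
The square bracket has modulus at most $0.725k+1.35$. The denominator is at
least $2\sin(\pi/6-0.06)-0.069>0.82$. Their ratio is below $0.9(k+2)$, and
integrating over $s$ proves \eqref{eq:error}. The quotient
$\epsilon_L/g^{L+1}$ increases with $g$, so evaluating it at $g=1/12$ gives
\eqref{eq:eps}.

For the closed form it suffices to expand $\Theta_2$, which is an analytic
function of the real and imaginary parts of $\nu_1$ and $\nu_2$. Set
$\nu_1=p+iq$, $Q=p+\sqrt3q$, $\Delta=y-y_0$, and $\vartheta=\varphi-\pi/6$.
Through second order in $g$,
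\begin{align*}
W={}&\frac{2\vartheta}{\sqrt3}-\frac{p}{3\sqrt3}+q
 -\frac29\re\nu_2+\frac{4}{3\sqrt3}\im\nu_2\\
&+3\Delta^2+2(\vartheta+Q)\Delta+\vartheta^2+Q\vartheta+\frac59(p^2+q^2).
\end{align*}
The minimum is at $\Delta=-(\vartheta+Q)/3$. Set it to zero, and use
$\nu_2=8p^2-4q^2+12ipq$:
\[
\vartheta=\frac p6-\frac{\sqrt3}{2}q+\frac{20\sqrt3}{27}p^2-\frac{20}{3}pq
-\frac{2\sqrt3}{9}q^2+O(g^3).
\]
Substituting $p=-a/3$ and $q=-b/3$ gives \eqref{eq:closed}.

\textit{Even harmonics.}---Any period-one response with
$1+3\beta\|x\|_\infty^2\re G_n>0$ for all even $n\ge0$ has only odd harmonics.
To see this, let $\tilde x(\theta)=x(\theta+\pi)$ and $v=x+\tilde x$. Then
$v_n=-G_nw_n$ for even $n$, where $w=\beta(x^2-x\tilde x+\tilde x^2)v$. The
multiplier of $v$ lies in $[0,\,3\beta\|x\|_\infty^2]$, so
$w^2\le3\beta\|x\|_\infty^2\,wv$. Averaging over a period gives
\[
\sum_{n\ \rm even}\bigl(1+3\beta\|x\|_\infty^2\re G_n\bigr)|w_n|^2\le0,
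\]
and hence $w=v=0$. With the multiplier $3\beta x^2$, the same argument excludes
symmetry-breaking bifurcations. At the $\omega_2=1.25$ birth,
$3\beta\|x\|_\infty^2\simeq1.4$ and $\re G_n\ge-0.18$ for even $n$, so the
condition holds.

\textit{The sector criterion.}---The elimination of higher harmonics extends to
$r$ coordinates. Existence uses the same majorant, with the largest fundamental
amplitude in place of $|A_1|$ and row sums in place of $|G_n|$. Uniqueness uses
the fact that the row-sum norm of a symmetric matrix bounds its spectral norm.
For a vector $A\in\mathbb C^r$ of fundamental amplitudes, the drive is then
\[
\Phi(A)=G_1^{-1}A+\tfrac34\bigl(s_j|A_j|^2A_j\bigr)_j+\mathcal R(A).
\]
Each component of $\mathcal R$ is a series in $A$ and $\bar A$. Its
coefficients of degree $2k+3$, $k\ge1$, have absolute sum at most
$\frac34m_k(\Gamma/4)^k$. On $\|A\|_\infty\le R$, the Lipschitz constant of
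$\mathcal R$ is therefore at most the factor on the right of \eqref{eq:multi}.

Write two amplitude vectors as $c\pm v/2$. The cubic terms in component $j$
differ by $s_j\zeta_jv_j$, where
\[
\zeta_j=\tfrac34\bigl(2|w_j|^2+w_j^2+\tfrac14|v_j|^2\bigr),\qquad
w_j=c_j\bar v_j/|v_j| .
\]
If $v_j=0$, take $\zeta_j=0$. The circle $2+e^{i\alpha}$ subtends
$\pm30^\circ$ at the origin, so $\zeta_j\in\mathcal S$. Also
$|\zeta_j|\le9R^2/4$. Equal drives would imply
$J(\zeta)v=\mathcal R(c-v/2)-\mathcal R(c+v/2)$, which contradicts
\eqref{eq:multi} unless $v=0$. This proves (a).

For (b), let $J(\zeta)v=0$ with $\zeta$ interior and $v\ne0$. Scale $v$ so that
each $\zeta_j-\frac3{16}|v_j|^2$ is still interior. The map
$w\mapsto2|w|^2+w^2$ covers the interior of $\mathcal S$ with nonzero Jacobian,
since the rays there cross the circle $2+e^{i\alpha}$ transversally. We can
thus choose $c_j$ to realize $\zeta_j$ wherever $v_j\ne0$. Where $v_j=0$, fix
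$c_j$ large. At $\mathcal R=0$ this solves $\Phi(c+v/2)=\Phi(c-v/2)$.

Take as unknowns the $c_j$ in the first group of components and the $v_j$ in
the second. The Jacobian is block triangular, because each unknown $c_j$ enters
only equation $j$. The first diagonal block is invertible by the choice of
$c_j$. The second is invertible for large $|c_j|$, because
$|2|c_j|^2z+c_j^2\bar z|\ge|c_j|^2|z|$ for every $z$. Finally,
$\mathcal R\to0$ in $C^1$ on bounded sets as $\Gamma\to0$. The implicit
function theorem continues the solution to small $\Gamma$ with $v\ne0$, which
proves (b).

\end{document}
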